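# Wess–Zumino gauge for analytic prepotentials of off-shell $\mathcal N=2$ supergravity: all sectors in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Wess–Zumino gauge for the analytic prepotentials of off-shell $\mathcal N=2$ conformal and Einstein supergravity with all fermions included. The gauge-preserving superparameters, the transformation laws and the gauge algebra are obtained in closed form. In the variables supplied by the prepotentials, the exact transformation laws are at most quadratic in the fields and the structure functions are at most linear. They require no spin connection and no inversion of the frame. We give the redefinitions leading to covariant fields, to all orders in fermions, and reduce the hypermultiplet action to components with all gravitino couplings.

## 1 Introduction

Prepotentials describe supergravity by superfields free of constraints. For $\mathcal N=1$ this role is played by the axial superfield of Ogievetsky and Sokatchev [1]. For $\mathcal N=2$ it is played by the analytic vielbeins of the harmonic derivative $\mathfrak D^{++}$ [2–6]. To extract component results from them, one must fix a Wess–Zumino (WZ) gauge and find the field-dependent superparameters that preserve it.

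The field content of this gauge, including the fermions, has long been known from the linearized analysis [3–6], and recent applications also work at the linearized level [7]. Nonlinear reductions of prepotential actions have been confined to bosonic terms [8]. Butter, who derived the full sigma-model action by a covariant method that avoids the prepotentials, remarked that he knew of no supergravity action reduced in its entirety in the prepotential approach [9]. The closest work is that of Zaigraev and Zernina [10]. They obtained the nonlinear WZ gauge, its residual parameters and the hypermultiplet action in the bosonic sector, and left the fermionic and mixed sectors open.

We solve the problem in all sectors. The results are:

1. The complete gauge-preserving superparameters, eqs. (3.5)–(3.7).
2. The exact transformation laws (3.8) and their algebra (3.9). The laws are polynomials of degree at most two in the fields. This appears to be a new realization of the Weyl multiplet, whose standard form [11] involves composite connections and the inverse tetrad.
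3. The redefinitions (3.12), (3.15) and (3.19), which produce covariant fields to all orders in fermions.
4. The full hypermultiplet action (3.17), which is also at most quadratic in the supergravity fields.
5. The corresponding results for the $40+40$ Einstein multiplet [12].

The component multiplets and their couplings in standard variables are of course known [11, 12], and serve here as checks.

Our method is to treat the prepotentials as vector fields graded by the number of $\theta$'s. The resulting recursion is of the kind used in homological perturbation theory and in the Drinfeld–Sokolov gauge [13]. A different Lie-algebraic description of conformal supergravity, based on pure spinors, is given in [14].

Section 2 recalls the gauge groups. Section 3 treats conformal supergravity and its matter couplings, Section 4 treats Einstein supergravity, and Section 5 discusses the results. Appendix A lists conventions and identities, and Appendix B derives the gravitino law.

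## 2 $\mathcal N=2$ supergravity theories in harmonic superspace

### 2.1 Gauge group of $\mathcal N=2$ conformal supergravity

We write $\theta^A=(\theta^{+\alpha},\bar\theta^{+\dot\alpha})$, $\partial_A=\partial/\partial\theta^A$, $N=\theta^A\partial_A$ and $\Theta=(\theta^+)^4$. The non-analytic vielbein is pure gauge and does not act on analytic superfields, so we omit it. The harmonic derivative and the gauge parameter are [4, 5, 10]

$$
\begin{aligned}
\mathfrak D^{++}&=\partial^{++}+h+\rho\,\partial^{--},& h&=\mathcal H^{++m}\partial_m+\mathcal H^{++A+}\partial_A,& \rho&=\mathcal H^{(+4)},\\
\Lambda&=X+\nu\,\partial^{--},& X&=\lambda^m\partial_m+\lambda^{+A}\partial_A,& \nu&=\lambda^{++}.
\end{aligned}\tag{2.1}
$$

At fixed coordinates, $\delta\mathfrak D^{++}=[\mathfrak D^{++},\Lambda]-\nu(\partial^0+N)$. Equivalently,

$$
\begin{aligned}
\delta h&=\partial^{++}X-\nu N+[h,X]+\rho\,\partial^{--}X-\nu\,\partial^{--}h,\\
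\delta\rho&=\partial^{++}\nu+h(\nu)-X(\rho)+\rho\,\partial^{--}\nu-\nu\,\partial^{--}\rho .
\end{aligned}\tag{2.2}
$$

Here $h$ and $X$ are vector fields in $(x,\theta)$ that depend on the harmonics as parameters. Fermionic fields and parameters anticommute with $\theta$, so all brackets are ordinary commutators.

A function with $n$ factors of $\theta$ has *degree* $n$. A vector field $Y_n$ has degree $n$ if $[N,Y_n]=nY_n$. Degrees add under products and brackets, and every object of degree greater than 4 vanishes. We will often use

$$[Y_n,fN]=Y_n(f)N-nfY_n .\tag{2.3}$$

The hypermultiplet $q^{+r}$, with Pauli–Gürsey index $r=1,2$, is a half-density:

$$S=-\tfrac12\int d\zeta^{(-4)}\,q^{+r}\mathfrak D^{++}q^+_r,\qquad \delta q^+=-\Lambda q^+-\tfrac12(\operatorname{div}X+\partial^{--}\nu)\,q^+ ,\tag{2.4}$$

where $\operatorname{div}Y=\partial_mY^m-\partial_AY^A$.

### 2.2 Gauge group of $\mathcal N=2$ Einstein supergravity

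A vector multiplet is included by letting $m$ take the additional value 5. Prepotentials and parameters do not depend on $x^5$, while $\partial_5$ acts on $q^+$ as $im_q$. The Einstein multiplet with the nonlinear compensator is obtained by setting, in addition, $\rho=\nu=0$ [3, 4, 10].

## 3 $\mathcal N=2$ conformal supergravity

### 3.1 Wess–Zumino-type gauge

We proceed in three steps.

**1. The gauge condition.** It reads

$$\partial^{--}h=0,\qquad \partial^{--}\rho=0 .\tag{3.1}$$

The degree-$n$ parts of $h$ and $\rho$ have coefficients of harmonic charge $2-n$ and $4-n$ respectively. By (A.1), condition (3.1) therefore means $h=h_2+h_3^iu^-_i+h_4^{ij}u_i^-u_j^-$, with

$$
\boxed{\begin{aligned}
h_2&=E^m\partial_m+\theta^3_AP^{AB}\partial_B,\qquad E^m=\tfrac12\theta^Ae^m_{AB}\theta^B,\\
h_3^i&=\theta^3_A\psi^{mAi}\partial_m+\Theta\,\chi^{Ai}\partial_A,\qquad h_4^{ij}=\Theta\,V^{mij}\partial_m,\qquad \rho=\Theta D .
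\end{aligned}}\tag{3.2}
$$

Here $\theta^3_A=\partial_A\Theta$, and all components depend on $x$ only. We postpone the further algebraic gauge choices made in [10], because they destroy polynomiality.

**2. Reaching the gauge.** Suppose that $(h,\rho)$ is a formal power series in a parameter $\tau$, and that its part of degree $\le0$ vanishes at $\tau=0$. Give a term of degree $n$ and order $\tau^s$ the weight $n+2s$. Then every term has positive weight.

Assume that (3.1) holds below weight $w$, and take $\Lambda$ of weight $w$. The finite transformation $\exp\delta_\Lambda$ leaves lower weights unchanged. At weight $w$ it shifts $(h,\rho)$ by $(\partial^{++}X-\nu N,\ \partial^{++}\nu)$. By (A.1) we can choose first $\nu$ and then $X$ so that (3.1) holds at weight $w$. Each order in $\tau$ involves finitely many weights, so induction establishes the gauge to all orders.

If the part of degree $\le0$ is absent, no parameter $\tau$ is needed. The gauge is then reached exactly in at most four steps.

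**3. Preserving the gauge.** Insert (3.2) in (2.2) and separate the degrees. With $h_3^-=h_3^iu_i^-$ and similar notation for other projections, we find

$$
\begin{aligned}
0&=\partial^{++}\nu_0=\partial^{++}\nu_1=\partial^{++}\nu_2+h_2(\nu_0),\\
0&=\partial^{++}\nu_3+h_2(\nu_1)+h_3^-(\nu_0)-X_{-1}(\rho),\\
\delta\rho&=\partial^{++}\nu_4+h_2(\nu_2)+h_3^-(\nu_1)+h_4^{--}(\nu_0)-X_0(\rho)+\rho\,\partial^{--}\nu_0,\\
0&=\partial^{++}X_{-1}=\partial^{++}X_0-\nu_0N=\partial^{++}X_1-\nu_1N+[h_2,X_{-1}],\\
\delta h_2&=\partial^{++}X_2-\nu_2N+[h_2,X_0]+[h_3^-,X_{-1}],\\
\delta h_3^-&=\partial^{++}X_3-\nu_3N+[h_2,X_1]+[h_3^-,X_0]+[h_4^{--},X_{-1}]+\rho\,\partial^{--}X_{-1},\\
\delta h_4^{--}&=\partial^{++}X_4+[h_2,X_2]+[h_3^-,X_1]+[h_4^{--},X_0].
\end{aligned}\tag{3.3}
$$

In the last line we dropped $\nu_4N$ and $\rho\,\partial^{--}X_0$. Both are proportional to $\Theta N=0$.

The left-hand sides must be annihilated by $\partial^{--}$. By (A.1), the system can be solved degree by degree, first for $\nu_n$ and then for $X_n$. The solution is unique up to the kernel of $\partial^{++}$. Since $X_n$ and $\nu_n$ have charges $-n$ and $2-n$, this kernel is nonzero only for $X_{-1},X_0,\nu_0,\nu_1,\nu_2$. The complete list of residual parameters is therefore

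$$\epsilon^i=\epsilon^{Ai}\partial_A,\quad \xi=a^m\partial_m+\theta^AL_A{}^B\partial_B,\quad \lambda^{ij},\quad \eta^i=\theta^A\eta^i_A,\quad \kappa=\tfrac12\theta^A\kappa_{AB}\theta^B .\tag{3.4}$$

They describe $Q$-supersymmetry, diffeomorphisms with local $GL(4)$ rotations of $\theta$, local $SU(2)$, $S$-supersymmetry and $K$-transformations. The system is linear in $\Lambda$, so each sector can be treated separately. For $\xi$ and $\kappa$, the choices $X=\xi$ and $\nu=\kappa$ need no correction.

#### $Q$-supersymmetry: parameter $\epsilon^i$

Start from $X_{-1}=\epsilon^+$. Degree 1 gives $X_1=-[h_2,\epsilon^-]$. Identity (A.2) gives

$$[h_3^-,\epsilon^+]=\tfrac12\partial^{++}[h_3^-,\epsilon^-]-\tfrac12[h_3^i,\epsilon_i],\qquad [h_4^{--},\epsilon^+]=\tfrac13\partial^{++}[h_4^{--},\epsilon^-]-\tfrac23[h_4^{-j},\epsilon_j].$$

The total derivatives are cancelled by $X_2$ and $X_3$. The equation for $\nu_3$ gives $\nu_3=\epsilon^-(\rho)$. Applying $\epsilon$ to $\rho\,\theta^A=0$ shows that $\epsilon(\rho)N=-\rho\,\epsilon$, so the two $\rho$-terms in $\delta h_3^-$ add up to $2\rho\,\epsilon^-$.

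At degree 4 only $u^-$ occurs. Hence $X_4=\nu_4=\delta\rho=0$, and

$$\delta h_4^{--}=-\tfrac12[h_2,[h_3^-,\epsilon^-]]-[h_3^-,[h_2,\epsilon^-]].$$

The two double brackets are equal, because $[h_2,h_3^-]$ has degree 5. The parameter is

$$\boxed{X=\epsilon^+-[h_2,\epsilon^-]-\tfrac12[h_3^-,\epsilon^-]-\tfrac13[h_4^{--},\epsilon^-],\qquad \nu=\epsilon^-(\rho).}\tag{3.5}$$

#### $S$-supersymmetry: parameter $\eta^i$

Start from $\nu_1=\eta^+$. Then $X_1=\eta^-N$ and $\nu_3=-h_2(\eta^-)$. By (2.3),

$$\delta h_3^-=2h_2(\eta^-)N-2\eta^-h_2,\qquad \delta h_4^{--}=-3\eta^-h_3^- ,$$

and no further terms in $X$ are needed. Finally, $h_3^-(\eta^+)=\frac12\partial^{++}h_3^-(\eta^-)-\frac12h_3^i(\eta_i)$ fixes $\nu_4$ and $\delta\rho$. Thus

$$\boxed{X=\eta^-N,\qquad \nu=\eta^+-h_2(\eta^-)-\tfrac12h_3^-(\eta^-).}\tag{3.6}$$

#### $SU(2)$ transformations: parameter $\lambda^{ij}$

Start from $\nu_0=\lambda^{ij}u^+_iu^+_j$. Then $X_0=\lambda^{+-}N$ and $\nu_2=-h_2(\lambda^{+-})$, and the last identity of (A.2) gives $\nu_3=-h_3^-(\lambda^{+-})+\frac12h_3^+(\lambda^{--})$. Using (2.3) and (A.2), the remaining equations become

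$$
\begin{aligned}
\delta h_2&=\partial^{++}\big(X_2+h_2(\lambda^{--})N-\lambda^{--}h_2\big),\\
\delta h_3^-&=\partial^{++}\big(X_3+\tfrac12h_3^-(\lambda^{--})N-\lambda^{--}h_3^-\big)+\lambda_j{}^-h_3^j-h_3^j(\lambda_j{}^-)N,\\
\delta h_4^{--}&=\partial^{++}\big(X_4-\lambda^{--}h_4^{--}\big)+3h_2(\lambda^{--})h_2+2\lambda_k{}^-h_4^{k-},\\
\delta\rho&=\partial^{++}\big(\nu_4-\tfrac12h_2^2(\lambda^{--})-\rho\lambda^{--}+\tfrac23h_4^{--}(\lambda^{+-})-\tfrac13h_4^{+-}(\lambda^{--})\big)+\tfrac13h_4^{ij}(\lambda_{ij}).
\end{aligned}
$$

The third line uses the solution of the first. Setting the expressions under $\partial^{++}$ to zero gives

$$
\boxed{\begin{aligned}
X={}&\lambda^{--}h+\big(\lambda^{+-}-h_2(\lambda^{--})-\tfrac12h_3^-(\lambda^{--})\big)N,\\
\nu={}&\lambda^{ij}u_i^+u_j^+-h_2(\lambda^{+-})-h_3^-(\lambda^{+-})+\tfrac12h_3^+(\lambda^{--})\\
&-\tfrac23h_4^{--}(\lambda^{+-})+\tfrac13h_4^{+-}(\lambda^{--})+\tfrac12h_2^2(\lambda^{--})+\rho\lambda^{--}.
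\end{aligned}}\tag{3.7}
$$

For $h_3=0$ these are the $SU(2)$ parameters of [10]. The terms with $h_3$ are the mixed-sector corrections.

#### Final result

Collecting the sectors, we obtain the exact transformation laws

$$
\boxed{\begin{aligned}
\delta h_2={}&[h_2,\xi]-\tfrac12[h_3^i,\epsilon_i]-\kappa N,\\
\delta h_3^i={}&[h_3^i,\xi]-[h_2,[h_2,\epsilon^i]]-\tfrac23[h_4^{ij},\epsilon_j]+2\rho\,\epsilon^i\\
&+2h_2(\eta^i)N-2\eta^ih_2+\lambda_j{}^ih_3^j-h_3^j(\lambda_j{}^i)N,\\
\delta h_4^{ij}={}&[h_4^{ij},\xi]-\tfrac32[h_2,[h_3^{(i},\epsilon^{j)}]]-3\eta^{(i}h_3^{j)}+3h_2(\lambda^{ij})h_2+2\lambda_k{}^{(i}h_4^{j)k},\\
\delta\rho={}&-\xi(\rho)-\tfrac12h_3^i(\eta_i)+h_2(\kappa)+\tfrac13h_4^{ij}(\lambda_{ij}).
\end{aligned}}\tag{3.8}
$$

They are at most quadratic in the fields. The field $D$ is invariant under $Q$-supersymmetry. The $\partial\lambda$ terms give $\delta V^{mij}=-6\partial^m\lambda^{ij}$ and $\delta D=\frac13V^{mij}\partial_m\lambda_{ij}$, as in [10].

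#### Gauge algebra

From (2.2), two transformations with field-dependent parameters commute to a third one, with

$$\Lambda''=[\Lambda,\Lambda']+\delta\Lambda'-\delta'\Lambda .$$

The commutator preserves (3.1), so by step 3 it is again of the form (3.8). The algebra therefore closes off shell. Its parameters are read off as

$$\epsilon''^+=X''_{-1},\quad \xi''=\int du\,X''_0,\quad \lambda''^{++}=\nu''_0,\quad \eta''^+=\nu''_1,\quad \kappa''=\int du\,\nu''_2 .$$

The field-dependent parts of (3.5)–(3.7) drop out of these projections, so only $[\Lambda,\Lambda']$ contributes.

For two $Q$-transformations, the relevant terms are

$$X_0''=[\epsilon^+,[\epsilon'^-,h_2]]-[\epsilon'^+,[\epsilon^-,h_2]],\qquad \nu_2''=\epsilon^+\epsilon'^-(\rho)-\epsilon'^+\epsilon^-(\rho).$$

For $Q$ and $S$, they are

$$\nu_0''=\epsilon^+(\eta^+),\quad X_0''=\epsilon^+(\eta^-)N+\eta^-\epsilon^+-\eta^+\epsilon^-,\quad \nu_2''=-\epsilon^+h_2(\eta^-)-[h_2,\epsilon^-](\eta^+).$$

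Evaluating these and the remaining brackets with the averages (A.3), we find

$$
\begin{aligned}
[\delta_\epsilon,\delta_{\epsilon'}]:&\quad \xi''=[\epsilon^i,[\epsilon'_i,h_2]],\quad \kappa''=\epsilon^i(\epsilon'_i(\rho));\\
[\delta_\epsilon,\delta_\eta]:&\quad \lambda''^{ij}=\epsilon^{(i}(\eta^{j)}),\quad \xi''=\tfrac12\epsilon^i(\eta_i)N+\eta_i\epsilon^i,\quad \kappa''=\tfrac12h_2(\epsilon^i(\eta_i))-\epsilon^i(h_2(\eta_i));\\
[\delta_\epsilon,\delta_\kappa]:&\quad \eta''^i=\epsilon^i(\kappa);\\
[\delta_\epsilon,\delta_\lambda]:&\quad \epsilon''^i=\lambda_j{}^i\epsilon^j,\quad \eta''^i=-\epsilon^j(h_2(\lambda_j{}^i)),\quad \kappa''=\tfrac12\epsilon^i(h_3^j(\lambda_{ij}));\\
[\delta_\eta,\delta_\lambda]:&\quad \eta''^i=\lambda_j{}^i\eta^j;\\
[\delta_\lambda,\delta_{\lambda'}]:&\quad \lambda''^{ij}=2\lambda^{k(i}\lambda'_k{}^{j)} .
\end{aligned}\tag{3.9}
$$

A commutator $[\delta_\xi,\,\cdot\,]$ acts on the other parameter by the Lie derivative along $\xi$. All remaining commutators vanish. The structure functions are thus at most linear in the fields.

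#### Component form

Expanding (3.8) with (A.4) and (A.5) gives the $Q$- and $S$-transformations in matrix notation. A tilde denotes the dual matrix, and $g^{mn}=\frac14\operatorname{tr}(\tilde e^me^n)$.

$$
\begin{aligned}
\delta\tilde e^{mAB}={}&\epsilon^{i[A}\psi_i^{mB]},\qquad\quad \delta P^{AB}=\tfrac12\epsilon^{Ai}\chi^B_i-\tfrac12\psi^{mAi}\partial_m\epsilon^B_i,\\
\delta\psi^{mi}={}&2\tilde e^ne^m\partial_n\epsilon^i+\big(\tilde e^n\partial_ne^m-(\partial_n\tilde e^m)e^n+2Pe^m-\operatorname{tr}Pe^m\big)\epsilon^i-\tfrac23V^{mij}\epsilon_j-2\tilde e^m\eta^i,\\
\delta\chi^i={}&2g^{mn}\partial_m\partial_n\epsilon^i+\big(\tfrac12\operatorname{tr}\tilde e^m\partial_me^n+\operatorname{tr}Pe^n+2P^Te^n\big)\partial_n\epsilon^i-\tfrac23V^{mij}\partial_m\epsilon_j\\
&+2\big((\partial_mP^T)e^m+2P^T\tilde P+D\big)\epsilon^i+2\tilde e^m\partial_m\eta^i+2(P+P^T)\eta^i,\\
\delta V^{mij}={}&-\tfrac32\big(\partial_n\epsilon\,e^n\psi^m-\partial_n\epsilon\,e^m\psi^n+\epsilon\,e^n\partial_n\psi^m-\epsilon(\partial_ne^m)\psi^n+2\epsilon\tilde P\psi^m-\epsilon\,e^m\chi\big)^{(ij)}+3\eta^{(i}\psi^{mj)},\\
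\delta D={}&-\tfrac12\big(\psi^{mi}\partial_m\eta_i+\chi^i\eta_i\big).
\end{aligned}\tag{3.10}
$$

#### Field redefinitions

Now assume that the frame is nondegenerate. As in [10], we use the off-diagonal $2\times2$ blocks of $L$ to impose

$$E^m=\Gamma^ae_a^m,\qquad \Gamma^a=-2i\theta^+\sigma^a\bar\theta^+=\tfrac12\theta\gamma^a\theta .\tag{3.11}$$

Then $g^{mn}$ is the inverse metric. The diagonal blocks of $L$ generate Lorentz, Weyl and $U(1)$ transformations.

Define the gravitino $\Psi_m$, the $SU(2)$ connection $\mathcal V_m$ and a matrix $t$ by

$$
\boxed{\begin{aligned}
\psi^{mi}&=2\tilde e^ne^m\Psi^i_n\quad\Longleftrightarrow\quad \Psi_m=\tfrac14\psi_m-\tfrac18\tilde e_me_n\psi^n,\\
V^{mij}&=-6\mathcal V^{mij}-3\Psi_n^{(i}e^{[n}\tilde e^pe^{m]}\Psi_p^{j)},\\
h_2+W&=E^m\nabla_m+\theta^3_At^{AB}\partial_B,\qquad W=E^n\Psi^i_n(E^m)\Psi_{mi}.
\end{aligned}}\tag{3.12}
$$

In $W$, the symbol $\Psi^i_m$ denotes the vector field $\Psi_m^{Ai}\partial_A$. In this notation, $h_3^i(x^m)=2E^n\Psi_n^i(E^m)$.

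The derivative $\nabla_m=\partial_m+\theta^A\omega_{mA}{}^B\partial_B$ contains a Lorentz and a $U(1)$ connection. The Lorentz connection is fixed by $D_me^a_n-D_ne^a_m=\Psi^i_m\gamma^a\Psi_{ni}$. The $U(1)$ connection shifts the four off-diagonal components of $T=t^{(AB)}$, and is fixed by requiring them to vanish. The connection terms do not enter the diagonal blocks, so

$$T^{\alpha\beta}=P^{(\alpha\beta)}+\tfrac12\psi^{m(\alpha i}\Psi^{\beta)}_{mi}.$$

The antisymmetric part of $t$ is shifted by $\kappa$. Setting it to zero extends the $K$-gauge of [10].

The covariant supersymmetry transformation is

$$\hat\delta_\epsilon=\delta_\epsilon+\delta_{\xi(\epsilon)}+\delta_{\eta(\epsilon)},\qquad \xi(\epsilon)=\epsilon_i(E^n)\Psi_n^i,\qquad \eta^i(\epsilon)=-\epsilon^j(E^n)\mathcal V_{nj}{}^i .\tag{3.13}$$

Equation (3.8) gives

$$\hat\delta E^m=\epsilon_i\big(E^n\Psi_n^i(E^m)\big)-\epsilon_i(E^n)\Psi^i_n(E^m)=E^n\,\Psi^i_ne^m\epsilon_i ,$$

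so $\hat\delta$ preserves (3.11). Together with Appendix B, this yields

$$\hat\delta e^a_m=\epsilon^i\gamma^a\Psi_{mi},\qquad \hat\delta\Psi^i_m=\nabla_m\epsilon^i-\mathcal V_{mj}{}^i\epsilon^j+\tfrac12Te_m\epsilon^i+\tfrac12\tilde e_m\tilde t\,\epsilon^i .\tag{3.14}$$

The last term vanishes in the $K$-gauge. These laws are exact, and they have the standard form [11].

It remains to covariantize $\chi$ and $D$. Following [15], call a local function $F$ *covariant* if its transformation law contains no derivatives of parameters. Equivalently, $\delta'F(x_0)=0$ for every $\delta'$ that preserves (3.11) and whose parameters vanish at $x_0$.

Apart from the action of $\partial a'$ on world indices, at $x_0$ we have

$$\delta'E^m=0,\qquad \delta'\Psi_m=\partial_m\epsilon',\qquad \delta'\mathcal V_m=\partial_m\lambda' .$$

The last relation holds because the $\partial\epsilon'$ terms of $\delta V$ in (3.10) equal $-6\,\partial_n\epsilon'\,e^{[n}\tilde e^pe^{m]}\Psi_p$. This is the variation of the bilinear in (3.12).

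**(a) $T$ is covariant, and inert under $SU(2)$, $S$ and $K$.** At $x_0$, the transformation $\hat\delta_{\epsilon'}$ changes $h_2$ by

$$-E^n\Psi_n^i(E^m)\,\partial_m\epsilon'_i+E^m(\partial_m\epsilon'_i)(E^n)\,\Psi^i_n=-\delta'W .$$

Derivatives of a block-diagonal $L$ enter only the off-diagonal blocks of $P$. Invariance under $SU(2)$ and $K$ is immediate from (3.8).

Under $S$ we have $\delta h_2=0$ and $\delta\Psi_m=\frac12\tilde e_m\eta$. Writing $W=\theta^3_AW^{AB}\partial_B$, we find that $\delta W^{AB}$ is an antisymmetric matrix plus $-\frac12(\tilde e^me^n\Psi^i_n)^A(\tilde e_m\eta_i)^B$. The diagonal blocks of this last term are antisymmetric too, since $\sigma^a_{\alpha\dot\alpha}\sigma_{a\beta\dot\beta}\propto\varepsilon_{\alpha\beta}\varepsilon_{\dot\alpha\dot\beta}$.

**(b) If $F$ is covariant and $K$-inert, then $\hat\delta_\epsilon F$ is covariant.** At $x_0$ we have $\delta'\hat\delta_\epsilon F=[\delta',\hat\delta_\epsilon]F$. It therefore suffices to show that all parameters of this commutator, except possibly $\kappa''$, vanish at $x_0$.

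By (3.9), only two terms can survive there:

$$\xi''=-\epsilon_i(E^m)\,\partial_m\epsilon'^i,\qquad \eta''^i=\epsilon^j(E^m)\,\partial_m\lambda'_j{}^i .$$

They are cancelled by the variations $\delta'\xi(\epsilon)$ and $\delta'\eta(\epsilon)$ of the field-dependent parameters in (3.13). This proves (b).

We can now define, using left derivatives,

$$\boxed{\hat\chi^\beta_i=\frac43\,\frac{\partial(\hat\delta_\epsilon T^{\alpha\beta})}{\partial\epsilon^{\alpha i}},\qquad \hat D=\frac1{16}\,\frac{\partial(\hat\delta_\epsilon\hat\chi^{Ai})}{\partial\epsilon^{Ai}},}\tag{3.15}$$

with the analogous formula for dotted indices. These are finite expressions determined by (3.8), (3.12) and (3.13).

By (a) and (b), $\hat\chi$ is covariant. It is also $K$-inert, because $[\delta_\kappa,\hat\delta]$ contains only $S$- and $K$-transformations, and these annihilate $T$. A second application of (b) shows that $\hat D$ is covariant.

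The field $\hat D$ is $K$-inert as well. Indeed, $[\delta_\eta,\hat\delta_\epsilon]$ acts on $T$ only through a matrix $L$ bilinear in $\epsilon$ and $\eta$. Hence $\delta_\eta\hat\chi$ is bilinear in $T$ and $\eta$, and $\delta_\kappa\hat D$ is bilinear in $T$ and $\kappa$. No Lorentz scalar of this form exists.

Finally, (3.10) gives

$$\hat\chi=\chi-2g^{mn}\partial_m\Psi_n-\tfrac23\tilde e^{[m}e^{n]}\partial_m\Psi_n+\dots,\qquad \hat D=D+\dots$$

The omitted terms in $\hat\chi$ are proportional to undifferentiated $\Psi$ and contain neither $\chi$ nor $D$. Those in $\hat D$ do not contain $D$. The change of variables is therefore triangular and invertible.

### 3.2 Hypermultiplet coupling

For a vector field $Y$, put $\check Y=Y+\frac12\operatorname{div}Y$. This operator is antisymmetric under $\int d^4x\,d^4\theta$, and the map $Y\mapsto\check Y$ preserves brackets.

The field equation is $\mathcal E\equiv(\partial^{++}+\check h+\rho\,\partial^{--})q^+=0$. By degree,

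$$
\begin{aligned}
&\mathcal E_0=\partial^{++}q_0,\qquad \mathcal E_1=\partial^{++}q_1,\qquad \mathcal E_2=\partial^{++}q_2+\check h_2q_0,\\
&\mathcal E_3=\partial^{++}q_3+\check h_2q_1+\check h_3^-q_0,\qquad \mathcal E_4=\partial^{++}q_4+\check h_2q_2+\check h_3^-q_1+\check h_4^{--}q_0+\rho\,\partial^{--}q_0 .
\end{aligned}
$$

The auxiliary fields are $q_2,q_3,q_4$ and the higher harmonics of $q_0,q_1$. Their equations are $\mathcal E_0=\mathcal E_1=\mathcal E_2=0$, together with the higher harmonics of $\mathcal E_3$ and $\mathcal E_4$. By (A.2), the unique solution is

$$q^+=f^++\zeta-\check h_2f^--\tfrac12\check h_3^-f^--\tfrac13\check h_4^{--}f^-,\qquad f^\pm=f^i(x)u_i^\pm,\quad \zeta=\theta^A\zeta_A(x).\tag{3.16}$$

What remains of the field equation is

$$\mathcal E_3=\check h_2\zeta-\tfrac12\check h_3^if_i,\qquad \mathcal E_4=u_i^-\big(-\check h_2^2f^i+\check h_3^i\zeta-\tfrac23\check h_4^{ij}f_j+\rho f^i\big).$$

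The action reduces to $-\frac12\int(\zeta^r\mathcal E_{3r}+f^{+r}\mathcal E_{4r})$. Integrating over the harmonics and by parts, we get

$$S=-\tfrac12\int d^4x\,d^4\theta\Big[\zeta^r\check h_2\zeta_r-\zeta^r\check h_3^if_{ir}+\tfrac12\check h_2f^{ir}\,\check h_2f_{ir}+\tfrac13f_i^r\check h_4^{ij}f_{jr}+\tfrac12\rho f^{ir}f_{ir}\Big].$$

From (A.4), $\check h_2f=\frac12\theta(\mathbf Df)\theta$, where $\mathbf D=e^m\partial_m+\frac12(\partial_me^m)-\tilde P$. The $\theta$-integral then gives

$$
\boxed{\begin{aligned}
S=\int d^4x\Big[&\tfrac12\,\mathbf Df^{ir}\cdot\mathbf Df_{ir}-\tfrac14Df^{ir}f_{ir}-\tfrac16V^{mij}f^r_i\partial_mf_{jr}\\
&+\tfrac12\zeta^r(\tilde e^m\partial_m+P)\zeta_r-\tfrac12\zeta^r\big(\psi^{mi}\partial_m+\tfrac12(\partial_m\psi^{mi})-\tfrac12\chi^i\big)f_{ir}\Big].
\end{aligned}}\tag{3.17}
$$

Inserting (3.5)–(3.7) and (3.16) in (2.4), and keeping degrees 0 and 1, gives

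$$\delta f^i=-\epsilon^i(\zeta)+\lambda_j{}^if^j-\check\xi f^i,\qquad \delta\zeta=\epsilon^i(\check h_2f_i)-\eta^if_i-\check\xi\zeta .\tag{3.18}$$

Only auxiliary fields were eliminated, by their own equations. Hence (3.17) is invariant under (3.8) and (3.18), with the supergravity fields off shell.

Nothing has been truncated in (3.17). The four-fermion terms appear when the redefinitions (3.12) and (3.15) are substituted. For vanishing fermions, the redefinitions of [10] turn (3.17) into the conformally coupled scalar action found there.

### 3.3 Vector compensator contribution

The derivations of (3.2)–(3.10) and (3.16)–(3.18) do not use the range of $m$. They therefore hold with $m=5$ included, and $a^5$ is then the Maxwell gauge parameter. Write

$$E^5=i(\theta^+)^2C-i(\bar\theta^+)^2\bar C+\Gamma^aB_a .$$

The covariant gaugino and auxiliary triplet are

$$
\begin{aligned}
\Omega^i&=\psi^{5i}-2\tilde e^ne^5\Psi^i_n,\\
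S^{ij}&=V^{5ij}+6B^m\mathcal V_m^{ij}+3\Psi_n^{(i}e^{[n}\tilde e^pe^{5]}\Psi_p^{j)}+\tfrac32\Psi_n^{(i}e^n\Omega^{j)},
\end{aligned}\tag{3.19}
$$

where the sums are four-dimensional. To check this, note that at a point where the parameters vanish,

$$
\begin{aligned}
\delta'e^5&=e^n\partial_na'^5,\qquad \delta'\psi^5=\psi^n\partial_na'^5+2\tilde e^ne^5\partial_n\epsilon',\\
\delta'V^5&=V^n\partial_na'^5-6B^n\partial_n\lambda'-\tfrac32\partial_n\epsilon'e^n\Omega-6\,\partial_n\epsilon'e^{[n}\tilde e^pe^{5]}\Psi_p .
\end{aligned}
$$

All these terms cancel in (3.19). Without fermions, (3.19) reduces to the shift $V^5=S+B^aV_a$ of [10].

## 4 $\mathcal N=2$ Einstein supergravity multiplet

### 4.1 Wess–Zumino-type gauge

Set $\rho=\nu=0$ and include $m=5$. Step 2 of Section 3.1 applies with $X$ alone, and leads to the same $h_2,h_3,h_4$.

The condition $\nu=0$ forces $\lambda=\eta=\kappa=0$. It does not restrict $\epsilon$, because $\nu=\epsilon^-(\rho)$ in (3.5) now vanishes. The residual superparameter is $\xi$ plus the $X$ of (3.5), and

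$$
\boxed{\begin{aligned}
\delta h_2&=[h_2,\xi]-\tfrac12[h_3^i,\epsilon_i],\\
\delta h_3^i&=[h_3^i,\xi]-[h_2,[h_2,\epsilon^i]]-\tfrac23[h_4^{ij},\epsilon_j],\\
\delta h_4^{ij}&=[h_4^{ij},\xi]-\tfrac32[h_2,[h_3^{(i},\epsilon^{j)}]],\\
[\delta_\epsilon,\delta_{\epsilon'}]&=\delta_{\xi''},\qquad \xi''=[\epsilon^i,[\epsilon'_i,h_2]] .
\end{aligned}}\tag{4.1}
$$

Subtracting gauge parameters leaves $30+16+15-5-16=40$ bosonic and $40+8-8=40$ fermionic components, in agreement with [12].

The gauge of [10] is reached by imposing (3.11) and setting $C$ to a constant. The combination $\delta_\epsilon+\delta_{\xi(\epsilon)}$ preserves (3.11), and gives

$$\delta E^5=E^n\,\Psi_n^ie^5\epsilon_i+\tfrac12\epsilon_i(\theta^3_A\Omega^{Ai}).$$

Only the second term changes $C$. This change $\delta C$ is compensated by $\xi=\ell\,\theta^{+\alpha}\partial_\alpha+\text{c.c.}$, with $\ell=\delta C/2C$.

### 4.2 Hypermultiplet coupling

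The action is (3.17) with $D=0$ and with $m=5$ included in all sums. The integrations by parts remain valid, because $\partial_5$ preserves the pairing of Pauli–Gürsey indices. The matter transformations are (3.18) with $\lambda=\eta=0$. The $m=5$ terms supply the masses and the graviphoton and gaugino couplings.

## 5 Discussion

We have obtained the nonlinear WZ gauge for both off-shell multiplets, with all fermions included. The recursion (3.3) terminates quickly because the prepotentials start at degree 2, the parameters start at degree $-1$, and nothing survives above degree 4. The non-polynomial terms of the standard formulation come from the gauge choice (3.11) and the subsequent change of variables. In particular, (3.8) and (4.1) remain meaningful when the frame degenerates.

Several questions remain open.

- *Non-perturbative gauge fixing.* The part of the prepotentials of degree $\le0$ was removed only as a formal power series. All results within the WZ gauge are exact.
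- *Other dimensions.* Equations (3.2)–(3.10) hold for any number $d$ of coordinates and describe $8(d-1)+8(d-1)$ components. For $d=6$ they apply to prepotentials of the type introduced in [16]. We have constructed the covariant variables only for $d=4$.
- *Pure supergravity actions.* Their reduction requires the negatively charged harmonic derivative, which we have not computed. The grading used here should also organize its zero-curvature equation.

## A Notations and conventions

We follow [5, 10]. Brackets on indices have unit weight, and $a^+b^--a^-b^+=a^ib_i$.

Every smooth harmonic function of charge $q$ decomposes as

$$F=F_0+\partial^{++}G,\qquad \partial^{--}F_0=0 .\tag{A.1}$$

The part $F_0$ is unique. It vanishes for $q>0$, and is a polynomial of degree $-q$ in $u^-$ otherwise. The kernel of $\partial^{++}$ consists of polynomials of degree $q$ in $u^+$, and is zero for $q<0$.

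For a symmetric tensor $A$ of rank $n$ and any bilinear product, the Leibniz rule gives

$$
\begin{aligned}
(n+1)\,A^{-\cdots-}b^+&=\partial^{++}(A^{-\cdots-}b^-)-n\,A^{i-\cdots-}b_i,\\
(n+2)\,A^{-\cdots-}\lambda^{+-}&=\partial^{++}(A^{-\cdots-}\lambda^{--})-n\,A^{i-\cdots-}\lambda_i{}^-,\\
3A^{--}\lambda^{++}&=\partial^{++}(2A^{--}\lambda^{+-}-A^{+-}\lambda^{--})+A^{ij}\lambda_{ij},\\
A^-\lambda^{++}&=\partial^{++}(A^-\lambda^{+-}-\tfrac12A^+\lambda^{--}).
\end{aligned}\tag{A.2}
$$

In this appendix $\lambda^{++}=\lambda^{ij}u_i^+u_j^+$. The averages we need are

$$\int du\,a^+b^-=\tfrac12a^ib_i,\qquad \int du\,A^{\pm\pm}\lambda^{\mp\mp}=-2\int du\,A^{+-}\lambda^{+-}=\tfrac13A^{ij}\lambda_{ij}.\tag{A.3}$$

Grassmann derivatives act from the left, and $\int d^4\theta\,\Theta=1$. We set $\theta^A\theta^B\theta^C\theta^D=\varepsilon^{ABCD}\Theta$ and $\varepsilon^{ABCD}\varepsilon_{ABCD}=24$. The dual matrices are $\tilde e^{AB}=\frac12\varepsilon^{ABCD}e_{CD}$ and $\tilde P_{AB}=\frac12\varepsilon_{ABCD}P^{CD}$.

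For antisymmetric $e$ and $e'$, put $e\cdot e'=\frac14\operatorname{tr}\tilde ee'$, so that $\tilde ee'+\tilde e'e=2\,e\cdot e'$. With $E=\frac12\theta e\theta$, $E'=\frac12\theta e'\theta$ and $\theta^2_{AB}=\partial_A\partial_B\Theta$,

$$
\begin{gathered}
\theta^A\theta^3_B=\delta^A_B\Theta,\qquad \theta^C\theta^2_{AB}=\delta^C_A\theta^3_B-\delta^C_B\theta^3_A,\qquad \theta^2_{AB}\theta^2_{CD}=\varepsilon_{ABCD}\Theta,\\
E=-\tfrac12\theta^2_{AB}\tilde e^{AB},\qquad \theta^AE=\theta^3_B\tilde e^{BA},\qquad E\,\theta^2_{AB}=-e_{AB}\Theta,\qquad EE'=-2(e\cdot e')\Theta .
\end{gathered}\tag{A.4}
$$

The inner brackets needed for (3.10) are

$$
\begin{aligned}
[h_2,\epsilon]&=-(\epsilon e^m\theta)\,\partial_m+\big(E^n\partial_n\epsilon^A-\epsilon^C\theta^2_{CB}P^{BA}\big)\partial_A,\\
[h_3,\epsilon]&=-\epsilon^A\theta^2_{AB}\psi^{mB}\partial_m+\theta^3_B\big(\psi^{nB}\partial_n\epsilon^A+\epsilon^B\chi^A\big)\partial_A .
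\end{aligned}\tag{A.5}
$$

## B The gravitino transformation law

Apply (3.8) and (3.13) to the coordinate $x^m$:

$$\hat\delta h_3^l(x^m)=2h_2\big(\epsilon^l(E^m)\big)-\epsilon^l\big(h_2(E^m)\big)+\tfrac23\epsilon_k(\Theta V^{mlk})-\xi(\epsilon)\big(h_3^l(x^m)\big)-2\eta^l(\epsilon)E^m .$$

We substitute (3.12), using the following form of its second line:

$$\Theta V^{mij}=-6\Theta\mathcal V^{mij}+3E^n\Psi_n^{(i}(E^p)\Psi_p^{j)}(E^m)+\tfrac32E^nE^p(\Psi^i_n\Psi^j_p)(E^m).$$

All terms with two gravitini are contractions of four tensors:

$$
\begin{aligned}
\mathrm I^{ijk}&=\epsilon^i(E^n)\,\Psi^j_n(E^p)\,\Psi^k_p(E^m),& \mathrm{II}^{ijk}&=E^n\,(\epsilon^i\Psi^j_n)(E^p)\,\Psi_p^k(E^m),\\
\mathrm{III}^{ijk}&=E^n\,\Psi_n^j(E^p)\,(\epsilon^i\Psi^k_p)(E^m),& \mathrm{IV}^{ijk}&=\epsilon^i(E^n)\,E^p\,(\Psi_n^j\Psi^k_p)(E^m).
\end{aligned}
$$

For each of them put $A_1=A^{lk}{}_k$, $A_2=A_k{}^{lk}$ and $A_3=A_k{}^{kl}$. The Schouten identity reads $A_1+A_2-A_3=0$.

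The part $E^n\nabla_n$ of $h_2$ contributes

$$2E^n(\nabla_n\epsilon^l)(E^m)-E^n\epsilon^l(E^p)\,e_a^m\,(D_ne_p^a-D_pe^a_n).$$

By the torsion constraint, the second term equals $\mathrm{IV}_1$. The two-gravitino contributions to $2E^n(\hat\delta\Psi^l_n)(E^m)$ are then:

| Origin | Contribution |
|---|---|
| torsion | $\mathrm{IV}_1$ |
| $-W$ in $h_2$ | $\mathrm I_1+\mathrm{II}_1-\mathrm{III}_1$ |
| bilinear in $V$ | $A_2+A_3$, summed over all four tensors |
| $\xi(\epsilon)$ | $-2\,\mathrm I_3-2\,\mathrm{IV}_3$ |
| $\hat\delta E$ in $h_3^l(x^m)=2E^n\Psi^l_n(E^m)$ | $-2\,\mathrm{II}_3-2\,\mathrm{III}_2$ |

For each tensor the sum is $\pm(A_1+A_2-A_3)$, so all these terms cancel.

Using $E^n\epsilon(E^m)=\theta^3\tilde e^ne^m\epsilon$, the remaining terms give

$$2\tilde e^ne^m\hat\delta\Psi^l_n=2\tilde e^ne^m\nabla_n\epsilon^l+(2\tilde e^me^n-4g^{mn})\mathcal V_{nj}{}^l\epsilon^j+(2te^m-\operatorname{tr}te^m)\epsilon^l .$$

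We now use three identities:

$$2\tilde e^me^n-4g^{mn}=-2\tilde e^ne^m,\qquad 2te^m-\operatorname{tr}te^m=2Te^m-2\tilde e^m\tilde t,\qquad \tilde e^ne^m\tilde e_n=-2\tilde e^m .$$

Since $T$ is symmetric and block-diagonal, we also have $e^nTe_n=0$, and hence $\tilde e^ne^mTe_n=2Te^m$. The map $\Psi_n\mapsto\tilde e^ne^m\Psi_n$ is invertible by (3.12), so (3.14) follows.
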